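\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\overline{\R^{m+1}_+}}
\newcommand{\ve}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}
\title{Unique tangent flows and the singular set of the heat flow of fractional harmonic maps to spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary heat flows of $s$-harmonic maps from $\R^m$ into a sphere, for $s\ne\frac12$. Let $k=\lceil 2s\rceil$. Outside a set of parabolic dimension at most $m+1-k$, every singular point has a unique tangent flow, and the singular set lies on countably many moving $C^1$ submanifolds of codimension $k$. For $s<\frac12$ these submanifolds are $C^{1,\alpha}$, the tangent flows are jumps between antipodal points, and the rate of convergence is $r^\alpha$. At almost every singular point any $\alpha<1$ is allowed. This strengthens the theorem of Du, Huang, Schikorra and Wang that the singular set has zero $(m+2-2s)$-dimensional measure.
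\end{abstract}

\tableofcontents

\section{Introduction}

The regularity theory of a geometric evolution equation has two stages. One first bounds the size of the singular set. For the harmonic map heat flow this was done by Struwe \cite{St} and Chen--Struwe \cite{CS}, and for stationary solutions into spheres by Chen--Li--Lin \cite{CLL} and Feldman \cite{Fe}. One then asks whether the solution has a definite shape at a singular point, and whether the singular points lie on submanifolds.

This paper concerns the second stage for the nonlocal flow
\[
(\partial_t-\Delta)^su\perp T_u\Sp^{\ell-1}\ \text{ in }\R^m\times(0,\infty),\qquad u=u_0\in\dot H^s(\R^m,\Sp^{\ell-1})\ \text{ for }t\le0,
\]
studied in \cite{HSSW,DHSW}. Put $a=1-2s$, $X=(x,y)\in\R^{m+1}_+$, $D=D_X$ and $\mu_a=y^adX$. The parabolic extension $U$ of $u$ \cite{NS,ST} satisfies $|U|\le1$ and
\begin{equation}\label{ext}
y^aU_t=\operatorname{div}(y^aDU),\qquad -y^aU_y|_{y=0}=\lambda u,\qquad
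\lambda(z)=\int|u(z)-u(z')|^2\mathsf K(z-z')\,dz'.
\end{equation}
Here $z=(x,t)$, and $\mathsf K(x,t)=c_{m,s}t^{-\frac m2-1-s}e^{-|x|^2/4t}\mathbf 1_{t>0}$. Hausdorff measures $\mathcal H^q$ and dimensions in space-time refer to the distance $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$.

\begin{definition}[{\cite[Definition 1.2 and (4.3)--(4.4)]{DHSW}}]
A weak solution with $DU\in L^\infty_tL^2(\mu_a)$ and $U_t\in L^2(\mu_adt)$ is \emph{stationary} if
\begin{gather}
\iint\Big(|DU|^2y^{-a}\operatorname{div}(y^a\xi)-2\,\partial_iU\cdot\partial_jU\,\partial_i\xi^j-2U_t\cdot(\xi\cdot DU)\Big)\mu_adt=0,\label{stat}\\
2\iint|U_t|^2\theta\,\mu_adt\le\iint\Big(|DU|^2\theta_t-2U_t\cdot(D\theta\cdot DU)\Big)\mu_adt\label{ener}
\end{gather}
for all smooth $\xi$ and $\theta\ge0$ compactly supported in $\HH\times(0,\infty)$, with $\xi^{m+1}|_{y=0}=0$.
\end{definition}

Let $\Sigma$ be the set of points of $\R^m\times(0,\infty)$ near which $u$ is not smooth. The main theorem of Du, Huang, Schikorra and Wang \cite{DHSW} states that $\mathcal H^{m+2-2s}(\Sigma)=0$ for stationary solutions. From now on
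\[
s\in(0,1)\setminus\{\tfrac12\},\qquad k=\lceil2s\rceil\in\{1,2\},\qquad n=m-k,\qquad \beta=k-2s\in(0,1).
\]
We assume $n\ge0$, since otherwise $\Sigma=\emptyset$ by Lemma \ref{eps}. Set $\varpi_\alpha(r)=r^\alpha$ if $s<\frac12$, and $\varpi_\alpha(r)=|\log r|^{-\alpha}$ if $s>\frac12$. We identify $x$ with $(x,0)$ and write $\|\cdot\|_G$ for the norm of $L^2(G,\mu_adt)$. Convergence in $L^2_{\rm loc}$ is meant for this measure and up to $\{y=0\}$.

\begin{definition}
For $z=(x_0,t_0)$ let $U_{z,r}(X,t)=U(x_0+rX,t_0+r^2t)$. A \emph{tangent flow} at $z$ is a limit of $U_{z,r_i}$, $r_i\to0$, in $L^2_{\rm loc}(\{t<0\})$.

A \emph{cylindrical cone} is a nonconstant, time-independent, $0$-homogeneous solution $\Phi$ of $\operatorname{div}(y^aD\Phi)=0$ with locally finite energy, invariant under translations along an $n$-dimensional subspace $V\subset\R^m$, its \emph{axis}.

An \emph{$\alpha$-regular graph} is a set $\{(x'+f(x',t),t)\}$, where $V\subset\R^m$ is an $n$-dimensional subspace and $f:V\times\R\to V^\perp$ satisfies
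\[
|f(x'+h,t+\tau)-f(x',t)-\nabla f(x',t)h|\le C\varrho\,\varpi_\alpha(\varrho)\quad\text{for }\varrho=|h|+|\tau|^{1/2}\le\tfrac12 .
\]
\end{definition}

The time slices of such a graph are $C^1$ submanifolds of codimension $k$. For $s<\frac12$ the condition means $f\in C^{1+\alpha,\frac{1+\alpha}2}$. We prove the following.

\begin{theorem}\label{main}
Let $U$ be a stationary solution. There is $\Sigma_0\subset\Sigma$ with $\dim\Sigma_0\le m+1-k$ such that:
\begin{enumerate}
\item[(i)] At each $z\in\Sigma\setminus\Sigma_0$ the tangent flow is unique and is a cylindrical cone $\Phi_z$. For some $\alpha=\alpha(z)>0$ and every compact $G\subset\HH\times(-\infty,0)$,
\begin{equation}\label{rate}
\|U_{z,r}-\Phi_z\|_G=O(\varpi_\alpha(r))\quad\text{as }r\to0 .
\end{equation}
If $s<\frac12$, the trace of $\Phi_z$ is $\sgn(x\cdot e)\,p$ with $e\in\Sp^{m-1}$ and $p\in\Sp^{\ell-1}$.
\item[(ii)] $\Sigma\setminus\Sigma_0$ is covered by countably many $\alpha_j$-regular graphs, with $\alpha_j>0$.
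\item[(iii)] If $s<\frac12$ and $0<\alpha<1$, then \eqref{rate} holds with this $\alpha$ at $\mathcal H^{m+1}$-almost every $z\in\Sigma$, and countably many $\alpha$-regular graphs cover $\mathcal H^{m+1}$-almost all of $\Sigma$.
\end{enumerate}
\end{theorem}

In particular $\Sigma$ has $\sigma$-finite $\mathcal H^{m+2-k}$ measure, which implies $\mathcal H^{m+2-2s}(\Sigma)=0$. The exceptional set $\Sigma_0$ is smaller by a full dimension. By slicing, almost every time slice of $\Sigma_0$ has Euclidean dimension at most $n-1$, and is empty if $n=0$. Our proof is local and also applies to time-independent maps. Taking one such slice gives:

\begin{corollary}\label{ell}
Let $u$ be a stationary $s$-harmonic map in $\Omega\subset\R^m$ into $\Sp^{\ell-1}$, in the sense of \cite{MPS}. Outside a set of dimension at most $m-k-1$, its tangent maps are unique and its singular set lies on countably many submanifolds of codimension $k$. These are $C^1$, and $C^{1,\alpha_j}$ if $s<\frac12$.
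\end{corollary}

For such maps Millot--Pegon--Schikorra \cite{MPS} proved that the singular set has dimension at most $m-k$. He--Xiang--Zheng \cite{HXZ} proved its rectifiability and the almost everywhere uniqueness of the axis of the tangent maps. For the classical flow, see \cite{CHN,FWWZ} on stratification and rectifiability. Recent results on cylindrical singularities in other problems \cite{FH,HS} assume spectral conditions on the cone, or excess decay and the absence of holes in the singular set. Theorem \ref{main} needs no such assumption.

The numbers are optimal in the time-independent setting. The maps $(x_1,\dots,x_j)/|(x_1,\dots,x_j)|$ are stationary for $k\le j\le\min\{m,\ell\}$; compare \cite[Remarks 1.5, 1.6]{MPS}. For $j=k$ the singular set has parabolic dimension $m+2-k$. For $j=k+1$ it has dimension $m+1-k$, and no tangent flow is a cylindrical cone. For $s<\frac12$, the map $\sgn(x_1^2+x_2^2-x_3^2-x_4^2)\,p$ is stationary away from the vertex by symmetry, and its curved interface excludes exponents $\alpha>1$ in \eqref{rate}. We do not treat $s=\frac12$, and we prove neither that $\Sigma_0$ is closed nor uniqueness at every singular point.

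The main step is a \L ojasiewicz inequality for the Gaussian density (Proposition \ref{loj}). Since $\beta\ne0$, stationarity expresses the energy near the axis through the energy away from it, where the solution is smooth. The errors are bounded by the drop of the density at other singular points, provided these span space-time along the axis. We take those points at later times, so that their wider Gaussians control the tails without loss. Where such points are missing, the set under consideration is thin.

Several ideas come from earlier work. The use of the \L ojasiewicz inequality on slices transversal to an axis is due to Simon \cite{S95}, and Section \ref{sharp} follows the scheme of \cite{S93}. The stratification, the counting of scales and the quantitative cone splitting follow \cite{Wh,CHN,NV}. Strong compactness for non-integer $m-2s$ was observed in the elliptic case in \cite{MSW,MPS}. The small energy regularity theorem is quoted from \cite{DHSW}.

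\subsection*{Organization of the Paper}
Section 2 collects the basic estimates. Section 3 treats compactness and cone splitting, and Section 4 the \L ojasiewicz inequality. Section 5 proves parts (i) and (ii) of Theorem \ref{main}, and Section 6 proves part (iii). The Appendix contains three independent auxiliary lemmas.

\section{Energy monotonicity inequality and estimates under small energy}

In this section, we record the properties of $U$ that will be used. They also hold for the extension of a stationary $s$-harmonic map, which satisfies \eqref{ext}--\eqref{ener} over $\Omega\times\R$ \cite{MPS}.

It suffices to study $\Sigma\cap K$ for a compact subset $K$ of the domain. All base points lie in a small neighborhood of $K$, all radii are small, and constants may depend on $U$ and $K$. Half balls $B^+_r$ include their flat boundary, $P_r^+(z)=B_r^+(x)\times(t-r^2,t+r^2)$, and $\widehat P_r(z)$ is the $d$-ball in $\R^m\times\R$.

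Fix a cut-off function $\zeta(X)$ equal to $1$ near the spatial projection of $K$. For $z=(x_0,t_0)$ put
\[
S_z=(X-x_0)\cdot D+2(t-t_0)\partial_t,\qquad
\mathcal D(z,\tau)=\tau^{s-\frac m2}\int_{t=t_0-\tau}|DU|^2e^{-\frac{|X-x_0|^2}{4\tau}}\zeta^2\mu_a+C_1\tau .
\]
The next lemma is a local form of \cite[Section 4]{DHSW}.

\begin{lemma}
If $C_1$ is large, then for almost all $\tau_1<\tau_2$,
\begin{equation}\label{mono}
\mathcal D(z,\tau_2)-\mathcal D(z,\tau_1)\ge\int_{\tau_1}^{\tau_2}\Big(1+\frac{\tau^{s-\frac m2-2}}4\int_{t=t_0-\tau}|S_zU|^2e^{-\frac{|X-x_0|^2}{4\tau}}\zeta^2\mu_a\Big)d\tau .
\end{equation}
Moreover, there is $\Lambda$ such that
\begin{equation}\label{morrey}
\operatorname*{ess\,sup}_{|t-t_0|<r^2}\int_{B_r^+(x_0)}|DU|^2\mu_a+\iint_{P_r^+(z)}|U_t|^2\mu_adt\le\Lambda r^{m-2s}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau=t_0-t$ and $\mathcal G=\tau^{s-1-m/2}e^{-|X-x_0|^2/4\tau}$. Use $\theta=\tau\mathcal G\zeta^2$ in \eqref{ener} and $\xi=\frac12(X-x_0)\mathcal G\zeta^2$ in \eqref{stat}, with cut-offs in time. Then, in distributions,
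\[
\frac d{dt}\int\tau|DU|^2\mathcal G\zeta^2\mu_a\le\int\Big(-\frac{\zeta^2|S_zU|^2}{2\tau}+(D\zeta^2\cdot DU)\cdot S_zU-\frac{|DU|^2}2(X-x_0)\cdot D\zeta^2\Big)\mathcal G\mu_a .
\]
Since $\mathcal G$ is bounded where $D\zeta\neq0$, Young's inequality gives \eqref{mono}. Thus $\mathcal D$ is uniformly bounded. Centering at $(x_0,t_0+8r^2)$ gives $\|DU\|^2_{P_{2r}^+(z)}\le Cr^{m+2-2s}$. Now \eqref{ener}, with $\theta$ the square of a cut-off function, gives \eqref{morrey}.
\end{proof}

Define
\[
\Theta(z,r)=r^{-2}\int_{r^2}^{2r^2}\mathcal D(z,\tau)d\tau,\qquad\Theta(z)=\lim_{r\to0}\Theta(z,r),\qquad W(z,r)=\Theta(z,r)-\Theta(z).
\]
Then $\Theta(z,r)$ increases with $r$. For compact $G\subset\HH\times(-\infty,0)$, \eqref{mono} gives $C=C(G)$ with
\begin{equation}\label{drop}
\|r\partial_rU_{z,r}\|_G^2=\|S_0U_{z,r}\|_G^2\le C\big(\Theta(z,Cr)-\Theta(z,r/C)\big).
\end{equation}

\begin{lemma}[{\cite[Lemma 5.2 and Section 6]{DHSW}; \cite[Theorems 1.2 and 5.1]{MPS}}]\label{eps}
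There are $\ve_0,\alpha_*,c,C>0$ with the following property. If $\|DU\|^2_{P_r^+(z)}\le\ve_0r^{m+2-2s}$, then $u$ is smooth in $\widehat P_{cr}(z)$, and $|u(z')-u(z'')|\le C(d(z',z'')/r)^{\alpha_*}$ there.
\end{lemma}

\begin{lemma}\label{mult}
Under the same hypothesis, $\lambda\le Cr^{-2s}$ on $\widehat P_{cr/4}(z)$.
\end{lemma}
\begin{proof}
Otherwise there are such $z_i,r_i$ for which the maximum of $d(\cdot,\partial P_i)^{2s}\lambda$ on $P_i=\widehat P_{cr_i/2}(z_i)$ tends to infinity. Rescale about a maximum point so that $\lambda_i(0)=1$. Then $\lambda_i\le4$ on balls exhausting $\R^m\times\R$. By Lemma \ref{eps}, the oscillation of $u_i$ tends to zero on compact sets.

Bounded solutions with bounded Neumann data are locally bounded in $C^{\vartheta,\vartheta/2}$ for $\vartheta<\min\{1,2s\}$. Indeed, this holds for the single layer potential of the localized data, whose kernel $ct^{s-1-m/2}e^{-|X|^2/4t}$ is homogeneous of degree $2s-m-2$. The remainder has zero Neumann data and is smooth. Take $\vartheta>s$. Since $\mathsf K\le Cd(\cdot,0)^{-m-2-2s}$, dominated convergence in \eqref{ext} gives $\lambda_i(0)\to0$, a contradiction.
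\end{proof}

\begin{lemma}\label{cacc}
Let $U^1,U^2$ solve the first two equations of \eqref{ext} in a relatively open set $G\subset\HH\times\R$, with unit traces and $0\le\lambda^j\le\lambda_*$. Then for $G'\Subset G$,
\[
\|D(U^1-U^2)\|_{G'}\le C(G,G',\lambda_*)\|U^1-U^2\|_G.
\]
\end{lemma}
\begin{proof}
Test the difference of the equations with $(U^1-U^2)\eta^2$, where $\eta$ is a cut-off function. On the boundary,
\[
(\lambda^1u^1-\lambda^2u^2)\cdot(u^1-u^2)=\tfrac12(\lambda^1+\lambda^2)|u^1-u^2|^2.
\]
This term is absorbed by the trace inequality $\int|f(x,0)|^2dx\le\delta\int|Df|^2\mu_a+C_\delta\int|f|^2\mu_a$.
\end{proof}

\section{Compactness and cone splitting}

In this section, we show that blow-ups converge strongly and that most singular points have a cylindrical tangent flow.

A \emph{blow-up sequence} is $U_i=U_{z_i,r_i}$ with $r_i\to0$ and $d(z_i,K)\to0$. Along a subsequence, $U_i\to U_\infty$ in $L^2_{\rm loc}$ and smoothly in $\{y>0\}$, and $|DU_i|^2\mu_adt\rightharpoonup\nu$. By \eqref{morrey},
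\begin{equation}\label{nu}
\nu(B_R^+(x)\times J)\le\Lambda R^{m-2s}|J|
\end{equation}
for all $x$, $R$ and intervals $J$. The rescaled functions $\Theta$ converge to the corresponding Gaussian integrals $\Theta_\nu(z,r)$ of $\nu$, which are therefore monotone in $r$. In particular, if $\nu$ vanishes on $\{t<-1\}$, then $\Theta_\nu\equiv0$ and $\nu=0$.

A ball of radius $R$ contains about $R^{n+1}$ disjoint translates of a fixed ball along an $(n+1)$-dimensional subspace of $\R^m$, and $n+1>m-2s$. So a nonzero measure satisfying \eqref{nu} is not invariant along such a subspace. This applies to the energy of a cylindrical cone $\Phi$ with axis $V$. As $\Phi$ is analytic in $\{y>0\}$, every ball $B\Subset\R^{m+1}_+$ admits $c(\Phi,B)>0$ with
\begin{equation}\label{nondeg}
\|e\cdot\nabla\Phi\|_{L^2(B)}\ge c(\Phi,B)\dist(e,V)\qquad(e\in\R^m).
\end{equation}
A \emph{$j$-plane} is an affine subspace of $\R^m\times\R$ of Euclidean dimension $j$.

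\begin{lemma}\label{split}
Let $\nu\ne0$ and $0\in F\subset[-1,1]^{m+1}$. Suppose that $S_zU_i\to0$ in $L^2_{\rm loc}(\{t<-1\})$ for each $z\in F$. Then $F$ lies in an $(n+1)$-plane. If $F$ lies in no $n$-plane and $DU_i$ converges in $L^2_{\rm loc}$, then $U_\infty$ is a cylindrical cone for $t<-1$, and its axis $V$ satisfies $F\subset V\times\R$.
\end{lemma}
\begin{proof}
Subtracting the operators $S_z$, we find $(x\cdot\nabla+2\tau\partial_t)U_i\to0$ for every $(x,\tau)$ in the span of $F$. Let $V\times\{0\}$ be the intersection of this span with $\R^m\times\{0\}$. Testing \eqref{stat} with $\xi=\psi e$, $e\in V$, shows that $\nu$ is $V$-invariant on $\{t<-1\}$. Hence $\dim V\le n$, which is the first claim.

In the second case $\dim V=n$, and $U_\infty$ is annihilated by $S_0$ and by some $T=\partial_t+v\cdot\nabla$. It is then annihilated by $[T,S_0]-T=\partial_t$. Strong convergence shows that it is nonconstant, so it is a cylindrical cone. Finally $x\cdot\nabla U_\infty=0$ for $(x,\tau)\in F$, so $x\in V$ by \eqref{nondeg}.
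\end{proof}

Given an integer $L\ge3$, tile $\R^m\times\R$ by the lattice translates of $[0,r)^m\times[0,r^2)$, where $r=L^{-j}$. These are the \emph{cubes} of generation $j$ and side $r$. Each has $L^{m+2}$ children. A subset of a cube is \emph{$q$-thin} if it meets at most $C_0L^{q+1}$ children.

We fix $C_0=C_0(m)$ so that, in the unit cube, the Euclidean $L^{-2}$-neighborhood of any two $q$-planes is $q$-thin. This is possible because such a plane has an orthonormal basis with at most one non-horizontal vector. Thin sets are estimated by Lemma \ref{cover}.

\begin{lemma}\label{strong}
Along the subsequence above, $DU_i\to DU_\infty$ in $L^2_{\rm loc}$.
\end{lemma}
\begin{proof}
Let $\Sigma_\nu$ be the closed set of $z$ with $\nu(\overline{P_r^+(z)})\ge\ve_0r^{m+2-2s}$ for all $r$. Off $\Sigma_\nu$ the convergence is strong by Lemmas \ref{mult} and \ref{cacc}. So it suffices to show $\nu(\Sigma_\nu)=0$. In view of \eqref{nu} and $n+2<m+2-2s$, we only need $\dim\Sigma_\nu\le n+2$.

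Fix $L$. We claim that there is $\eta>0$ such that, in every cube $Q$ of side $r$, the set
\[
\{z\in\Sigma_\nu\cap Q:\ \Theta_\nu(z,r/\eta)-\Theta_\nu(z,0+)\le\eta\}
\]
is $(n+1)$-thin. If not, for $\eta=1/j$ choose a finite subset $F_j$ which is not $(n+1)$-thin. Rescale $U_{i(j)}$ about a point of $F_j$ by the side of the cube. If $i(j)$ grows fast enough, this is a blow-up sequence with nonzero limit measure. By \eqref{drop}, Lemma \ref{split} applies to a Hausdorff limit of the rescaled sets $F_j$. This limit lies in an $(n+1)$-plane, so $F_j$ is $(n+1)$-thin for large $j$, a contradiction.

Now apply Lemma \ref{cover} to the sets $\{z\in\Sigma_\nu:\Theta_\nu(z,1/j)-\Theta_\nu(z,0+)\le\eta\}$, whose union is $\Sigma_\nu$.
\end{proof}

Lemmas \ref{eps}, \ref{split} and \ref{strong}, together with \eqref{drop}, give the following.

\begin{lemma}\label{pinch}
Fix $L$. Let $F_i\subset\Sigma\cap K$ lie in cubes of side $r_i\to0$ and not be $n$-thin. Suppose $\sup_{F_i}W(\cdot,Rr_i)\to0$ for every $R$, and let $z_i\in F_i$. Along a subsequence, $U_{z_i,r_i}$ converges on $\{t<-1\}$ to a cylindrical cone with axis $V$. The rescaled sets $F_i$ converge to a set $F\subset V\times\R$ which is not contained in the union of two $n$-planes.
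\end{lemma}

Let $\Sigma^\sharp$ be the set of points of $\Sigma\cap K$ at which some tangent flow is a cylindrical cone.

\begin{lemma}\label{strat}
$\dim(\Sigma\cap K\setminus\Sigma^\sharp)\le n+1$.
\end{lemma}
\begin{proof}
Tangent flows at singular points are self-similar by \eqref{drop}, and nonconstant by Lemmas \ref{eps} and \ref{strong}. Fix a metric for $L^2_{\rm loc}(\{t<-1\})$. Let $N_j$ be the set of $z\in\Sigma\cap K$ such that $U_{z,r}$ has distance at least $1/j$ from all cylindrical cones whenever $r\le1/j$. By compactness, the sets $N_j$ cover $\Sigma\cap K\setminus\Sigma^\sharp$.

Given $j$ and $L$, Lemma \ref{pinch} yields $\eta>0$ such that $\{z\in N_j\cap Q:W(z,r/\eta)\le\eta\}$ is $n$-thin in each small cube $Q$ of side $r$. Apply Lemma \ref{cover} to the sets $\{z\in N_j:W(z,1/i)\le\eta\}$.
\end{proof}

\section{A \L ojasiewicz inequality for the Gaussian density}

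In this section, we compare $\Theta$ with the critical values of the energy on the half sphere $\Sp^k_+\subset\R^{k+1}_+$. Let $\mathsf H=H^1(\Sp^k_+,y^a;\R^\ell)$, and
\[
\mathcal M=\{\va\in\mathsf H:|\va|=1\text{ on }\partial\Sp_+^k\},\qquad E(\va)=2^{\beta-1}\Gamma(\tfrac\beta2)(4\pi)^{n/2}\int_{\Sp^k_+}|\nabla\va|^2y^a .
\]
The constant makes $E(\va)$ the Gaussian density of the cylindrical cone with link $\va$. Let $dE$ be the differential of $E|_{\mathcal M}$, and $\mathcal C$ its set of critical values. By Lemma \ref{link}, $\mathcal C$ is locally finite.

Given an $n$-dimensional subspace $V\subset\R^m$, write $X=(x',w)\in V\times\R^{k+1}_+$, $\rho=|w|$ and $\nabla'=\nabla_{x'}$. Put
\[
q_V(U)=|\nabla'U|^2+|U_t|^2+|w\cdot DU|^2 .
\]
The \emph{slices} of $U$ are the maps $\va=U(x',\rho\,\cdot,t)|_{\Sp^k_+}$. They belong to $\mathcal M$ for almost all $(x',\rho,t)$. For open intervals $J'\Subset J\subset(-4,-2)$ let $Z=\{(x',\rho,t):|x'|<1,\ 1<\rho<2,\ t\in J'\}$.

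\begin{lemma}\label{slice}
There is $\gamma$, with $\gamma=1$ if $k=1$ and $\frac12<\gamma<1$ if $k=2$, such that for all $J'\Subset J$ the following holds with some $\ve_1,C>0$. If $r+d(z,K)\le\ve_1$ and $\iint_{B_5^+\times J}q_V(U_{z,r})\mu_adt\le\ve_1$, then there is $c\in\mathcal C\cap[0,C]$ such that the slices of $U_{z,r}$ satisfy
\[
\int_Z\|dE(\va)\|^2\le C\delta,\qquad\int_Z|E(\va)-c|\le C\delta^\gamma,\qquad \delta:=\iint_{(B_5^+\cap\{\rho>\frac12\})\times J}q_V(U_{z,r})\mu_adt .
\]
\end{lemma}
\begin{proof}
Write $U$ for $U_{z,r}$, and fix $J'\Subset J''\Subset J$. As $\ve_1\to0$, any limit of such maps depends only on $w/|w|$ in $B_5^+\times J$, and its link has energy at most $C\Lambda$. In a cylinder $P_\varrho^+$ centered in $\{\rho\ge\frac12,|X|\le4\}\times J''$, its energy is thus at most $C\Lambda\varrho^{n+3}=o(\varrho^{m+2-2s})$. By Lemmas \ref{strong} and \ref{mult}, we have $\lambda\le C$ in this region if $\ve_1$ is small.

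Apply Lemma \ref{cacc} to $U$ and its translates in $x'$ and $t$, and to $U$ and its parabolic dilates. Passing to the limit in the difference quotients, and using $w\cdot D=S_0-x'\cdot\nabla'-2t\partial_t$, we get
\begin{equation}\label{second}
\|D\nabla'U\|_G^2+\|DU_t\|_G^2+\|D(w\cdot DU)\|_G^2\le C\delta
\end{equation}
on the region $G$ swept out by the slices over $Z$.

In polar coordinates, the weighted spherical Laplacian of $\va$ equals
\[
f=\rho^2(U_t-\Delta'U)-(\rho\partial_\rho)^2U-\beta\rho\partial_\rho U.
\]
Its Neumann data are parallel to $\va$. Thus $\|dE(\va)\|\le C\|f\|_{L^2(\Sp^k_+,y^a)}$ for almost every slice, and \eqref{second} gives the first estimate.

Let $\bar\va\in\mathsf H$ be the mean of the slices over $Z$. By \eqref{second} and Poincar\'e's inequality, $\int_Z\|\va-\bar\va\|_{\mathsf H}^2\le C\delta$. By \eqref{morrey}, $E(\bar\va)+1\le E_0$, with $E_0$ independent of $J$ and $J'$. Take $\gamma$ from Lemma \ref{link} for this $E_0$, decreasing it slightly if $k=2$. Let $c\in\mathcal C$ be nearest to $E(\bar\va)$, so that $c\le2E_0$. Let $g\in(0,1)$ be a lower bound for the distance from each point of $\mathcal C\cap[0,2E_0]$ to the rest of $\mathcal C$.

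If $|E(\va)-E(\bar\va)|\le g/4$, then $|E(\va)-c|\le5\dist(E(\va),\mathcal C)\le C\|dE(\va)\|^{2\gamma}$. Otherwise $\|\va-\bar\va\|_{\mathsf H}$ is bounded below, and $|E(\va)-c|\le C\|\va-\bar\va\|_{\mathsf H}^2$. Integration over $Z$ and H\"older's inequality finish the proof.
\end{proof}

Let $z\in\Sigma^\sharp$. Apply Lemma \ref{slice} along a sequence converging to a cylindrical tangent flow. Here $q_V\to0$ in $L^1_{\rm loc}$ by Lemma \ref{strong} and \eqref{drop}. It follows that the link is a critical point of $E|_{\mathcal M}$. Thus
\begin{equation}\label{crit}
\Theta(z)\in\mathcal C\quad\text{for }z\in\Sigma^\sharp .
\end{equation}
For $k=1$, Lemma \ref{link} also shows that the trace of the cone is $\sgn(x\cdot e)\,p$.

\begin{proposition}\label{loj}
For every $L$ there is $\eta>0$ with the following property. Let $F\subset\Sigma\cap K$ lie in a cube of side $r\le\eta^2$ and not be $n$-thin. If $W(\cdot,r/\eta)\le\eta$ on $F$, then
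\[
\eta\inf_{z\in F}\dist(\Theta(z,r),\mathcal C)\le\sup_{z\in F}\big(\Theta(z,3r)-\Theta(z,r)\big)^\gamma .
\]
\end{proposition}
\begin{proof}
Suppose that $F_i,r_i$ are counterexamples for $\eta=1/i$. Put $\omega_i=\sup_{F_i}(\Theta(\cdot,3r_i)-\Theta(\cdot,r_i))$. Then $r_i^2\le\omega_i\to0$ by \eqref{mono}. Choose $z_i\in F_i$ whose time is within $r_i^2/i$ of the infimum of the times in $F_i$, and let $U_i=U_{z_i,r_i}$. We reach a contradiction by proving, along a subsequence,
\begin{equation}\label{goal}
\dist(\Theta(z_i,r_i),\mathcal C)=O(\omega_i^\gamma).
\end{equation}

\emph{Step 1. Control of $q$.} Lemma \ref{pinch} gives a cone $\Phi$ with axis $V$ and a limit set $F\subset V\times[0,1]$. Since $V\times\{0\}$ is an $n$-plane, $F$ contains affinely independent points $z^0,\dots,z^{n+1}$ with times $t^j>0$. Let $z_i^j=(x_i^j,t_i^j)\to z^j$ be rescaled points of $F_i$. Fix $J'\Subset J$ and $\kappa$, where
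\[
0<4\delta_0<\min_jt^j,\qquad J=(-3-\delta_0,-3+\delta_0),\qquad\frac1{4(3+2\delta_0)}<\kappa<\frac1{4(3+\delta_0)}.
\]
Call a sequence $Y_i$ \emph{controlled} if
\[
\|Y_i\|^2_{B_R^+\times J}\le C\omega_iR^Ce^{\kappa R^2}\quad\text{for }1\le R\le3r_i^{-1/2}.
\]
Controlled sequences can be added and multiplied by polynomials with bounded coefficients. By \eqref{morrey}, $\sqrt{\omega_i}\,DU_i$ is controlled. Since $3+2\delta_0\le t_i^j-t\le5$ on $J$, \eqref{mono} shows that each $S_{z_i^j}U_i$ is controlled.

The differences $S_{z_i^j}-S_{z_i^0}$ are constant vector fields converging to a basis of $V\times\R$. Taking bounded linear combinations, we find subspaces $V_i\to V$ and bounded vectors $v_i\perp V_i$ such that $\nabla_{V_i}U_i$ and $T_iU_i$ are controlled, where $T_i=\partial_t+v_i\cdot\nabla$.

Both $T_iU_i$ and $S_{z_i^0}U_i$ solve the linear equation in $\{y>0\}$, and $v_i\cdot\nabla=2T_i-[T_i,S_{z_i^0}]$. Interior estimates give $\|v_i\cdot\nabla U_i\|_{B\times J'}=O(\sqrt{\omega_i})$ for a ball $B\Subset\R^{m+1}_+$. By \eqref{nondeg}, $|v_i|=O(\sqrt{\omega_i})$. Hence $\partial_tU_i$ and $(X-x_i^0)\cdot DU_i$ are controlled.

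Since $z_i\in F_i$, we also have $\|S_0U_i\|_{B\times J'}=O(\sqrt{\omega_i})$. The same bound follows for $x_i^0\cdot\nabla U_i$, and \eqref{nondeg} gives $\dist(x_i^0,V_i)=O(\sqrt{\omega_i})$. Therefore $\sqrt{q_i}$ is controlled, where $q_i=q_{V_i}(U_i)$.

\emph{Step 2. Moving the energy away from the axis.} Use the coordinates belonging to $V_i$. For $t=-\tau\in J'$ put $g=e^{-|x'|^2/4\tau}$, $h=e^{-\rho^2/4\tau}$ and $H_\tau=\int_0^\infty h\rho^{\beta-1}d\rho$. Choose $0\le\chi\in C_0^\infty(1,2)$ with $\int\chi\rho^{\beta-1}d\rho=1$. Since $\beta>0$, we may define
\[
b(\rho)=\rho^{-\beta}\int_0^\rho(h-H_\tau\chi)(\varrho)\,\varrho^{\beta-1}d\varrho .
\]
This is a smooth function of $\rho^2$, positive for $\rho\le1$, and $\beta b+\rho b'=h-H_\tau\chi$. The integral over $(0,\infty)$ vanishes, so $|b|+|b'|/\rho\le Ch$. Taking $\xi=gb\,w$ in \eqref{stat} and integrating over $t\in J'$ gives
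\begin{align}\label{poho}
\iint g(h-H_\tau\chi)|DU_i|^2\mu_adt=2\iint\Big(&-gb|\nabla'U_i|^2+\frac{gb'}\rho|w\cdot DU_i|^2\nonumber\\
&+b\,(\nabla'g\cdot\nabla'U_i+g\,\partial_tU_i)\cdot(w\cdot DU_i)\Big)\mu_adt+O(r_i^2).
\end{align}
Here and below the integrals are cut off at $|X|\sim r_i^{-1/2}$. The resulting errors are $O(e^{-c/r_i})$. The integrand on the right is at most $C(1+|X|)e^{-|X|^2/4\tau}q_i$ in absolute value. By the choice of $\kappa$, the right side is $O(\omega_i)$.

Next, $|DU_i|^2=\rho^{-2}|\nabla\va|^2+O(q_i)$ for $1<\rho<2$. Hence
\begin{equation}\label{aver}
\int_{J'}\mathcal D(z_i,\tau r_i^2)\,dt=\int_{J'}\iint(4\pi\tau)^{-n/2}g\,\chi\rho^{\beta-1}E(\va)\,d\rho\,dx'dt+O(\omega_i).
\end{equation}
For each $t$, the weight multiplying $E(\va)$ has total mass one.

\emph{Step 3. Summation along the axis.} Lemma \ref{slice} at the origin gives $c_i\in\mathcal C$. Let $\delta_i(R)=\iint_{B^+_{R+5}\times J}q_i\mu_adt$. We claim that
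\begin{equation}\label{cell}
\int_{Z+x_0'}|E(\va)-c_i|\le C\delta_i(R)^\gamma\quad\text{for }x_0'\in V_i,\ |x_0'|\le R\le2r_i^{-1/2}.
\end{equation}
If $\delta_i(R)>\ve_1$, this follows from \eqref{morrey}. Otherwise Lemma \ref{slice} applies at every point of the segment from $0$ to $x_0'$. Translates of $Z$ at distance at most $1$ overlap in a fixed measure, so their critical values differ by at most $C\ve_1^\gamma$. For small $\ve_1$ these values coincide, which proves \eqref{cell}.

Sum \eqref{cell} over a lattice in $V_i$, against the weight $g$. Since $\gamma\kappa<1/(4(3+\delta_0))$, the right side of \eqref{aver} equals $|J'|c_i+O(\omega_i^\gamma)$. Finally, $\mathcal D(z_i,\tau r_i^2)$ lies between $\Theta(z_i,r_i)$ and $\Theta(z_i,3r_i)$. This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{main}: Uniqueness and regular graphs}

In this section, we prove parts (i) and (ii). We begin with the decay of $W$.

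\begin{lemma}\label{decay}
For all $z\in\Sigma^\sharp$ outside a set of dimension at most $n+1$, there are $C,\alpha>0$ such that
\begin{equation}\label{Wdec}
W(z,r)\le Cr^{2\alpha}\ \text{ if }k=1,\qquad W(z,r)\le C|\log r|^{-1-2\alpha}\ \text{ if }k=2 .
\end{equation}
\end{lemma}
\begin{proof}
Given $\ve>0$, take $L,\sigma$ from Lemma \ref{cover} and $\eta$ from Proposition \ref{loj}. By \eqref{crit} and the local finiteness of $\mathcal C$, there is $\eta_0\in(0,\min\{1,\eta\})$ such that $\dist(\Theta(z,r),\mathcal C)=W(z,r)$ whenever $z\in\Sigma^\sharp$ and $W(z,r)\le\eta_0$. It suffices to treat $A=\{z\in\Sigma^\sharp:W(z,r_*)\le\eta_0\}$ for a fixed $r_*>0$.

Choose $0<\eta_1\le\frac12$ with $\eta_1^\gamma<\eta/2$. For a small cube $Q$ of side $r$ meeting $A$, put
\[
M(Q)=\sup_{A\cap Q}W(\cdot,3r)\in(0,1],\qquad F(Q)=\{z\in A\cap Q:W(z,r)>M(Q)-\eta_1M(Q)^{1/\gamma}\}.
\]
On $F(Q)$ we have $W(\cdot,r)>M(Q)/2$ and $\Theta(\cdot,3r)-\Theta(\cdot,r)<\eta_1M(Q)^{1/\gamma}$. If $F(Q)$ were not $n$-thin, Proposition \ref{loj} would give $\eta M(Q)/2\le\eta_1^\gamma M(Q)$. So $F(Q)$ is $n$-thin.

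For $z\in A$ let $Q_j(z)$ be the cube of generation $j$ containing $z$, and $M_j=M(Q_j(z))$. Then $M_{j+1}\le M_j$. Since $L\ge3$, we have
\[
M_{j+1}\le M_j-\eta_1M_j^{1/\gamma}\quad\text{whenever }Q_{j+1}(z)\cap F(Q_j(z))=\emptyset .
\]
By Lemma \ref{cover}, outside a set of dimension at most $n+1+\ve$ this occurs for at least $\sigma N$ indices $j<N$, for all large $N$.

If $\gamma=1$, then $M_N\le(1-\eta_1)^{\sigma N}$. If $\gamma<1$, then $M_j^{1-1/\gamma}$ increases by at least $\eta_1(1/\gamma-1)$ at each such index. Thus $M_N\le CN^{-\gamma/(1-\gamma)}$, and $\gamma/(1-\gamma)>1$. This gives \eqref{Wdec}. Let $\ve\to0$.
\end{proof}

Let $\Sigma_0$ be the union of the exceptional sets in Lemmas \ref{strat} and \ref{decay}, over a sequence of sets $K$ exhausting the domain. Then $\dim\Sigma_0\le n+1=m+1-k$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $z\in\Sigma^\sharp$ satisfy \eqref{Wdec}. If $k=1$, then \eqref{drop} gives $\int_0^r\|\partial_\varrho U_{z,\varrho}\|_Gd\varrho\le Cr^\alpha$. If $k=2$, then \eqref{drop} and the Cauchy--Schwarz inequality give
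\[
\int_{r^2}^r\|\partial_\varrho U_{z,\varrho}\|_G\,d\varrho\le C|\log r|^{1/2}W(z,Cr)^{1/2}\le C|\log r|^{-\alpha},
\]
and we sum over $r,r^2,r^4,\dots$. In both cases $U_{z,r}$ converges at the rate \eqref{rate}. The limit is a cylindrical cone because $z\in\Sigma^\sharp$. Its trace for $k=1$ was identified after \eqref{crit}.
\end{proof}

Part (ii) follows from the next lemma, applied with $\alpha=1/j$.

\begin{lemma}\label{graph}
Let $0<\alpha<1$. The set of $z\in\Sigma^\sharp$ satisfying \eqref{Wdec} with this $\alpha$ is a countable union of sets $A$ with the following properties. The bound \eqref{Wdec} is uniform on $A$, and $A$ lies in an $\alpha$-regular graph whose spatial tangent plane at each $z\in A$ is the axis $V_z$ of $\Phi_z$.
\end{lemma}
\begin{proof}
Write $\varpi=\varpi_\alpha$, and let $B$ be the unit ball centered at $x=0$, $y=3$. After a countable decomposition, we may assume that the constants in \eqref{Wdec} and the constants $c(\Phi_z,B)$ in \eqref{nondeg} are uniform on $A$. Then \eqref{rate} is uniform too. We may also assume that $A$ has small diameter and that all $V_z$ are close to one subspace $V$.

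Let $z,\tilde z\in A$, $r=d(z,\tilde z)$ and $e=(\tilde x-x)/r$. Since $U_{\tilde z,r}$ is a translate of $U_{z,r}$, \eqref{rate} gives
\[
\|\Phi_z(\cdot+e)-\Phi_{\tilde z}\|_{L^2(B_8^+,\mu_a)}\le C\varpi(r).
\]
By interior estimates, the gradient of this difference is $O(\varpi(r))$ on the double of $B$. Apply $X\cdot D$ to the difference, and also $v\cdot\nabla$ for unit vectors $v\in V_{\tilde z}$. The results are $-e\cdot\nabla\Phi_z(\cdot+e)$ and $v\cdot\nabla\Phi_z(\cdot+e)$. So \eqref{nondeg} yields
\[
\dist(\tilde x-x,V_z)\le Cr\varpi(r),\qquad\dist(V_z,V_{\tilde z})\le C\varpi(r).
\]

Thus the projection of $A$ to $V\times\R$ is bi-Lipschitz. Write $x+V_z$ as the graph of an affine map $l_z:V\to V^\perp$. Then $|l_z-l_{\tilde z}|\le Cr\varpi(r)$ at the projection of $\tilde x$, and $|\nabla l_z-\nabla l_{\tilde z}|\le C\varpi(r)$. These are Whitney's compatibility conditions. Glue the maps $l_z$ with a partition of unity on parabolic Whitney cubes. At small distance $\varrho$ from the projection of $A$, the resulting $f$ satisfies $|\nabla^2f|+|f_t|\le C\varpi(\varrho)/\varrho$. It agrees to first order with $l_z$ at the projection of each $z\in A$. After a cut-off, its graph is $\alpha$-regular.
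\end{proof}

\section{Proof of Theorem \ref{main}: The rate for $s<\frac12$}\label{sharp}

In this section, we prove part (iii). Now $k=1$, $w=(x_1,y)$ and $\beta=1-2s$. Let $\phi(w)$ be the extension of $\sgn x_1$. Then $\partial_1\phi=Cy^{2s}\rho^{-1-2s}$, and the multiplier of $\phi$ is $\lambda_0|x_1|^{-2s}$ with $\lambda_0>0$.

Let $A$ be a set from Lemma \ref{graph}, with exponent $\alpha_0$. Almost every point of $A$ is a point of outer density one in the graph. Take such a point as the origin, with $\Phi_0=\phi\,p$ and $V=\{x_1=0\}$. Then every point of $V\times\R$ is a limit of points of the rescalings of $A$. Put
\[
M(r)=\sup\{W(z,r):z\in A\cap\widehat P_r(0)\}\le Cr^{2\alpha_0}.
\]
By Section 5, it suffices to show $M(r)=O(r^{2\alpha})$ for $\alpha_0<\alpha<1$. Suppose this fails.

\emph{Step 1. Normalization.} Choose $r_i$ maximizing $M(r)/(r^{2\alpha}+r^{\alpha_0}/i)$ up to a factor $2$, and let $\ve_i^2=M(r_i)$. Then $r_i\to0$, $r_i=o(\ve_i)$, and
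\[
M(Rr_i)\le2\ve_i^2\max\{R^{2\alpha},R^{\alpha_0}\}.
\]
Let $U_i$ and $A_i$ be the rescalings by $r_i$. Integrating \eqref{drop} gives $(U_i)_{0,R}-\Phi_0=O(\ve_iR^\alpha)$ in $L^2_{\rm loc}(\{t<0\})$ for $R\ge1$. Let $G=B_4^+\times(-4,-2)$. For $R\ge1$, $z\in A_i\cap\widehat P_R(0)$, $0<\varrho\le R$ and large $i$, we have
\begin{equation}\label{three}
\begin{gathered}
\|S_0(U_i)_{z,\varrho}\|_G\le C\ve_iR^\alpha,\qquad|x_1(z)|\le C\ve_iR^{1+\alpha},\\
\|(U_i)_{z,\varrho}-\Phi_0\|_G\le C\ve_iR^\alpha\log(2R/\varrho).
\end{gathered}
\end{equation}
The first bound is \eqref{drop}. The second follows from the first with $\varrho=R$, interior estimates and \eqref{nondeg}. The third then holds for $\varrho=R$, and in general by integrating the first.

Hence $v_i=(U_i-\Phi_0)/\ve_i$ is bounded in $L^2_{\rm loc}(\HH\times\R)$. So are $\nabla'v_i$ and $\partial_tv_i$. To see this on a given compact set, take points $z^j_i\in A_i$ converging to $n+2$ affinely independent points of $V\times\R$ at later times. Then subtract the operators $S_{z_i^j}$ and use $x_1(z_i^j)=O(\ve_i)$.

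Along a subsequence $v_i\rightharpoonup v=fp+v^\perp$, with $v^\perp\perp p$, and the convergence is smooth in $\{y>0\}$. If $A_i\ni z_i\to z\in\widehat P_R(0)$ and $x_1(z_i)/\ve_i\to h$, then \eqref{three} gives
\begin{equation}\label{lim}
\|v_{z,\varrho}+h\varrho^{-1}\partial_1\phi\,p\|_G\le CR^\alpha\log(2R/\varrho),\qquad|h|\le CR^{1+\alpha}.
\end{equation}

\emph{Step 2. The linearized equations.} Off the axis the multipliers $\lambda_i$ are locally bounded, as in Lemma \ref{slice}. By Lemma \ref{cacc}, $Dv_i$ is locally bounded in $L^2$ there. Together with the smooth convergence in $\{y>0\}$, this shows that $v_i$ and its trace converge strongly in $L^2_{\rm loc}$ off the axis. The equation gives $\lambda_i\rightharpoonup\lambda_0|x_1|^{-2s}$, and $|u_i|=1$. Therefore
\[
f=0,\qquad-y^a\partial_yv^\perp=\lambda_0|x_1|^{-2s}v^\perp\qquad\text{on }\{y=0,\ x_1\ne0\}.
\]
Let $\chi(\rho)$ be a cut-off function equal to $1$ near $0$. With $\xi=\psi(x',t)\chi e_1$, \eqref{stat} reads
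\[
\iint\psi\big(|DU_i|^2\partial_1\chi-2\partial_1U_i\cdot(D\chi\cdot DU_i)\big)\mu_adt=2\iint\chi\,\partial_1U_i\cdot(\nabla'\psi\cdot\nabla'U_i+\psi\,\partial_tU_i)\mu_adt .
\]
The left integrand is supported off the axis, and the integral vanishes for $\Phi_0$ by parity. Divide by $\ve_i$ and use Lemma \ref{strong} on the right. With $T=\partial_t-\Delta'$ we obtain, as distributions in $(x',t)$,
\begin{equation}\label{force}
\int(\partial_y\phi\,\partial_1\chi-\partial_1\phi\,\partial_y\chi)\,y^a\partial_yf\,dw=\int\chi\,\partial_1\phi\,Tf\,y^adw .
\end{equation}

\emph{Step 3. The angular spectrum.} Write the eigenvalues of the weighted Laplacian on $\Sp^1_+$ as $\mu=\nu(\nu+\beta)$. The Neumann and Dirichlet eigenfunctions are given by Gegenbauer polynomials, with $\nu=j$ and $\nu=2s+j$ respectively, $j\ge0$. Their parity in $x_1$ is $(-1)^j$.

We claim that the Robin problem with coefficient $\lambda_0$ has one negative eigenvalue, the simple eigenvalue $0$ with eigenfunction $\phi$, and otherwise only eigenvalues $\mu\ge1+\beta$. In each parity class its quadratic form is a negative rank one perturbation of the Neumann form, so the eigenvalues interlace. This settles the odd class. In the even class the first eigenvalue is negative, as one sees by testing with constants.

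The even function $x_1\phi-\beta^{-1}\rho^2\partial_1\phi$ is a $1$-homogeneous solution whose $x_1$-derivative is $\phi$. It is therefore an eigenfunction with eigenvalue $1+\beta$ for the coefficient $\lambda_0/\beta$. By interlacing, this is the second even eigenvalue for that coefficient. Lowering the coefficient to $\lambda_0$ raises the eigenvalues, which proves the claim.

\emph{Step 4. Classification of $v$.} Expand $v^\perp$ in Robin eigenfunctions and $f$ in Dirichlet eigenfunctions. Each coefficient $c(\rho,x',t)$ solves
\begin{equation}\label{bessel}
c_{\rho\rho}+\frac{\beta+1}\rho c_\rho-\frac\mu{\rho^2}c=Tc .
\end{equation}
Let $N=1+\rho+|x'|+|t|^{1/2}$. By \eqref{lim} and interior estimates, $|c|\le CN^\alpha\log(2N/\rho)$ for $v^\perp$, and $|c|\le CN^{1+\alpha}/\rho$ for $f$. These bounds persist under convolution in $(x',t)$ with a Schwartz function of compact Fourier support. We apply Lemma \ref{ode} to such convolutions, and then let the kernels approximate the identity.

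For $v^\perp$, the mode with $\mu<0$ vanishes, since both indicial roots have negative real part. Every other coefficient is $\rho^{\nu_+}$ times an affine function of $x'$. Since $\alpha<1$, only a constant coefficient of $\phi$ survives. Thus $v^\perp=\phi\,p'$ for some $p'\perp p$.

For $f$, the indicial roots are $2s+j$ and $-1-j$. The modes with $j\ge1$ vanish in the same way. After convolution, the remaining mode has the form
\[
f=(\rho^{-1}g_-+\rho^{2s}g_+)(y/\rho)^{2s}.
\]
Use $\chi(\rho/\delta)$ in \eqref{force}. The right side is $O(\delta^\beta)$. On the left, a term of homogeneity $\nu$ in $w$ contributes a multiple of $\delta^{\nu-2s}$. The term $y^{2s}$ contributes $2s\int(\partial_y\phi\,\partial_1\chi-\partial_1\phi\,\partial_y\chi)dw=\pm4s$. Letting $\delta\to0$ gives $g_+|_{\rho=0}=0$, so $g_+=0$. Lemma \ref{ode} now shows that $g_-$ is affine in $x'$. Thus, for an affine function $l$,
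\begin{equation}\label{class}
v=-l(x')\,\partial_1\phi\,p+\phi\,p' .
\end{equation}

\emph{Step 5. The contradiction.} Choose $z_i\in A\cap\widehat P_{r_i}(0)$ with $W(z_i,r_i)\ge\ve_i^2/2$. Letting $\varrho\to0$ in \eqref{lim} shows that the rescaled point lies within $o(\ve_i)$ of $\{x_1=\ve_il(x')\}$. Recenter, so that now $U_i=U_{z_i,r_i}$. By \eqref{class}, there are cylindrical cones $\Phi_i$, with axes $V_i$ within $O(\ve_i)$ of $V$, such that $U_i-\Phi_i=o(\ve_i)$ smoothly on compact subsets of $\{y>0\}$.

Put $q_i=q_{V_i}(U_i)$. Choose points of $A_i$ converging to $n+2$ affinely independent points of $V\times(0,1)$. They lie within $O(\ve_i)$ of $V_i\times\R$. Hence $\sqrt{q_i}$ is controlled in the sense of Proposition \ref{loj}, with $\ve_i^2$ in place of $\omega_i$. Moreover $q_i=o(\ve_i^2)$ locally in $\{y>0\}$. By the gradient bounds \eqref{second}, which hold on all compact sets off the axis, the same is true in $L^1_{\rm loc}$ off the axis.

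Near the axis, cover $(B_R^+\cap\{\rho<\delta\})\times J$ with bounded overlap by $C_R\delta^{-n-2}$ copies of $G$, scaled by $\delta$ and based at points $z\in A_i$. On each copy,
\[
|w\cdot DU_i|\le|S_zU_i|+C\delta\sqrt{q_i}+C_R\ve_i|DU_i| .
\]
By \eqref{three} and \eqref{morrey}, the integral of $|w\cdot DU_i|^2$ over this set is at most $C_R\ve_i^2(\delta^{\beta+2}+\delta^2+\delta^\beta)$ for large $i$. Hence $w\cdot DU_i=o(\ve_i)$ in $L^2_{\rm loc}(\HH\times J)$.

Now repeat Steps 2 and 3 of Proposition \ref{loj}. In \eqref{poho}, the term $-gb|\nabla'U_i|^2$ is nonpositive for $\rho\le1$. Every other error is $O(r_i^2)$, contains the factor $w\cdot DU_i$, or is bounded by the integral of $q_i$ off the axis. The tails are uniformly small relative to $\ve_i^2$, because $\sqrt{q_i}$ is controlled. As $\gamma=1$, we obtain $\Theta(z_i,r_i)\le c_i+o(\ve_i^2)$ with $c_i\in\mathcal C$. By Lemma \ref{link}, $\mathcal C=\{0,\Theta(z_i)\}$. So $W(z_i,r_i)=o(\ve_i^2)$, a contradiction. This completes the proof of Theorem \ref{main}. \qed

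\section{Appendix}

In this section, we prove the three auxiliary lemmas used above.

\begin{lemma}\label{cover}
For $\ve>0$ there are $L\ge3$ and $\sigma>0$ with the following property. Suppose that each sufficiently small cube $Q$ is assigned a $q$-thin subset $F(Q)$. Then for all $z$ outside a set of dimension at most $q+1+\ve$, and all large $N$, at least $\sigma N$ indices $j<N$ satisfy $Q_{j+1}(z)\cap F(Q_j(z))=\emptyset$. In particular, if $A\cap Q$ is $q$-thin for all small $Q$, then $\dim A\le q+1+\ve$.
\end{lemma}
\begin{proof}
In a bounded region, the number of cubes of generation $N$ with fewer than $\sigma N$ such indices is at most $C2^N(C_0L^{q+1})^NL^{(m+2)\sigma N}$. Choose $L$ with $2C_0\le L^{\ve/3}$, and $\sigma=\ve/(3m+6)$. After multiplication by $L^{-N(q+1+\ve)}$, these numbers are summable. So the points lying in infinitely many of these cubes form an $\mathcal H^{q+1+\ve}$-null set.
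\end{proof}

We use the \L ojasiewicz--Simon inequality in the following form \cite{S83,FM}. If a function $\mathcal E$ on a Hilbert space is real analytic near a critical point $0$ and has Fredholm Hessian there, then $|\mathcal E-\mathcal E(0)|\le C\|d\mathcal E\|^{2\gamma}$ near $0$, for some $\gamma\in(\frac12,1]$.

\begin{lemma}\label{link}
The set $\mathcal C$ is locally finite. For each $E_0$ there are $C$ and $\gamma\in(\frac12,1]$ such that
\[
\dist(E(\va),\mathcal C)\le C\|dE(\va)\|^{2\gamma}\quad\text{for }\va\in\mathcal M\text{ with }E(\va)\le E_0 .
\]
If $k=1$, one can take $\gamma=1$, the set $\mathcal C$ has two elements, and nonconstant critical points have antipodal boundary values.
\end{lemma}
\begin{proof}
Let $k=1$. Split $\va$ into the weighted harmonic map with the same boundary values $p_\pm$ and a map $\va_0$ with zero trace. Then $E(\va)=c(1-\cos\vartheta)+E(\va_0)$, where $\vartheta$ is the angle between $p_+$ and $p_-$. Hence $\|dE(\va)\|^2\ge c'(\sin^2\vartheta+E(\va_0))$. Since $1-|\cos\vartheta|\le\sin^2\vartheta$, all claims follow.

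Let $k=2$. The trace space $H^s(\Sp^1)$ is a Banach algebra, compactly embedded in $C^0$. Let $\operatorname{Ext}$ be a bounded right inverse of the trace. The polynomial map $\va\mapsto|\va|^2\in H^s(\Sp^1)$ is a submersion along $\mathcal M$, so $\mathcal M$ is an analytic Hilbert manifold.

At a critical point, the Hessian of $E|_{\mathcal M}$ is $2E(\psi)-\langle\Lambda_0,|\psi|^2\rangle$ with a multiplier $\Lambda_0\in H^{-s}(\Sp^1)$. The second form is compact, because products of weakly null sequences in $H^s(\Sp^1)$ are bounded and tend to zero uniformly. So the Hessian is Fredholm, and the \L ojasiewicz--Simon inequality holds near each critical point.

Next let $E(\va_i)$ be bounded and $\|dE(\va_i)\|\to0$. Along a subsequence $\va_i\rightharpoonup\va$, with uniformly convergent traces. The map
\[
\psi_i=\va_i-\va-\operatorname{Ext}\big(\tfrac12|\va_i-\va|^2\va_i\big)
\]
is tangent to $\mathcal M$ at $\va_i$. Its last term tends to zero in $\mathsf H$, since $\||f|^2\|_{H^s}\le C\|f\|_\infty\|f\|_{H^s}$. Thus $dE(\va_i)\psi_i\to0$ gives $\va_i\to\va$ strongly.

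It follows that the critical points of bounded energy form a compact set, and that $\|dE\|$ is bounded below on $\{E\le E_0\}$ away from this set. A finite covering by \L ojasiewicz--Simon neighborhoods proves both claims.
\end{proof}

\begin{lemma}\label{ode}
Let $c$ solve \eqref{bessel} on $(0,\infty)\times\R^n\times\R$, with $|c|\le C\rho^\vartheta(1+\rho+|x'|+|t|)^C$. Suppose that its Fourier transform in $(x',t)$ is supported in a fixed compact set. Let $\nu_\pm$ be the roots of $\nu(\nu+\beta)=\mu$, with $\operatorname{Re}\nu_-\le\operatorname{Re}\nu_+$.
\begin{enumerate}
\item[(a)] If $\vartheta>\operatorname{Re}\nu_+$, then $c=0$.
\item[(b)] If $\mu\ge0$ and $\vartheta>\nu_-$, then $c=\rho^{\nu_+}g_+$. If $\mu\ge0$ and $\nu_+-\nu_-<2$, then $c=\rho^{\nu_-}g_-+\rho^{\nu_+}g_+$. Here $g_\pm$ are entire series in $\rho^2$, determined linearly by their values at $\rho=0$.
\item[(c)] Suppose $c=\rho^\nu g$ is one of these two terms, $2\nu+\beta+2>0$, and $c=o(|x'|^2+|t|)$ at infinity for each fixed $\rho$. Then $g$ is an affine function of $x'$ alone.
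\end{enumerate}
\end{lemma}
\begin{proof}
The operator $T$ is bounded on the Banach space of functions of $(x',t)$ with the given spectrum and polynomial growth. So \eqref{bessel} is an ordinary differential equation in this space, with a regular singular point at $\rho=0$.

In case (a), variation of constants gives
\[
\sup_{\rho\le\delta}\rho^{-\vartheta}\|c\|\le C\delta^2\sup_{\rho\le\delta}\rho^{-\vartheta}\|c\|,
\]
so $c=0$. In the first case of (b), iterated variation of constants gives $c=c_0\rho^{\nu_+}+O(\rho^{\nu_++1})$. Subtract the Frobenius solution $\rho^{\nu_+}\sum_ja_j\rho^{2j}T^jc_0$ and apply (a). In the second case the two Frobenius series form a fundamental system.

In case (c), $Tg=g_{\rho\rho}+(2\nu+\beta+1)g_\rho/\rho$. The weight $\rho^{2\nu+\beta+1}$ is locally integrable and $g_\rho=O(\rho)$. So the usual weighted energy estimates hold across $\rho=0$. On cylinders of radius $R$, each $x'$-derivative gains a factor $R^{-1}$ and each $t$-derivative gains $R^{-2}$. Since $g$ has polynomial growth, it is a polynomial in $(x',t)$. By the growth assumption it is affine in $x'$ and independent of $t$. The equation then gives $g_\rho=0$.
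\end{proof}

\end{document}
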